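\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{A short proof of the Erd\H{o}s--Tur\'an law for stick-breaking permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Gnedin, Iksanov and Marynych obtained normal and stable limit laws for the logarithm of the order of a random permutation generated by stick-breaking, provided the stick-breaking factor has a sufficiently regular density. We give a short proof of their theorem, which also shows that no density is needed. The order is built up one cycle at a time, and the loss at each step is bounded by an inequality for the greatest common divisor of a binomial variable and a fixed integer. The limit law is then read off from a weighted sum of independent random variables.
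\end{abstract}

\section{Introduction}

Let $\Pi_n$ be a random permutation of $[n]:=\{1,\dots,n\}$ with $K_{n,r}$ cycles of length $r$. Its order and the product of its cycle lengths are, respectively,
$$
O_n:=\lcm\{r: K_{n,r}>0\}\quad\text{and}\quad T_n:=\prod_{r=1}^n r^{K_{n,r}}.
$$
For example, cycles of lengths $6$, $4$ and $3$ give order $12$ and product $72$. If $\Pi_n$ has the Ewens distribution, under which each cycle carries a weight $\theta>0$, then
\begin{equation}\label{et}
\frac{\log O_n-(\theta/2)\log^2 n}{\sqrt{(\theta/3)\log^3 n}}\ \dod\ \mathcal N(0,1),\quad n\to\infty.
\end{equation}
This is due to Erd\H{o}s and Tur\'an \cite{ET} in the uniform case $\theta=1$, and to Arratia and Tavar\'e \cite{AT} in general.

Gnedin, Iksanov and Marynych \cite{GIM} extended \eqref{et} to permutations obtained by sampling from a stick-breaking partition of the unit interval. Like the earlier proofs \cite{ET,DP,AT}, theirs compares $\log O_n$ with $\log T_n$ and then finds the limit law of $\log T_n$. The first step rests on recurrences for two moments of the number of cycles with length divisible by a given integer, and it needs conditions on the density of the stick-breaking factor. The second uses Poissonization, a functional limit theorem for renewal processes in the $M_1$-topology, estimates for perturbed random walks from \cite{GIM10}, and de-Poissonization.

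We keep these two steps and give a direct argument for each. For the first, note that when a cycle of length $Z$ is added to a permutation of order $A$, the ratio of the product to the order is multiplied by $\gcd(A,Z)$. In the stick-breaking model $Z$ is conditionally binomial, and this alone makes the mean of $\log\gcd(A,Z)$ at most of order $\log\log n$. The density assumptions therefore disappear, which to our knowledge has not been observed before. For the second step, we replace each cycle length by its conditional mean and linearize the resulting sum. What is left is a weighted sum of independent variables. Beyond elementary probability we use only the classical limit theorem for sums of i.i.d.\ variables, with the regular variation of its norming constants, and Etemadi's maximal inequality.

Several ingredients come from earlier work. The approximation of $\log T_n$ by a functional of a perturbed random walk is the idea of \cite{GIM}, following \cite{GIM10}; our $V_n$ below is a truncated form of their functional. Alsmeyer, Iksanov and Marynych \cite{AIM} have already dispensed with Poissonization in this model. Under an extra moment condition they proved functional limit theorems for the number of cycles of length at most $n^t$, but they did not treat the order. The use of the von Mangoldt function for random least common multiples is standard; see, e.g., \cite{SZ,AKM}. No result of these papers is needed in our proofs.

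Section \ref{Perm} describes the model and Section \ref{Main} states the theorems. The two steps are carried out in Sections \ref{approx} and \ref{weak}. Two elementary inequalities for the binomial distribution are proved in the Appendix.

\section{Stick-breaking permutations}\label{Perm}

\paragraph{The construction}
Let $W_1,W_2,\dots$ be independent copies of a random variable $W$ with values in $(0,1)$, and put
$$
Q_0:=1,\qquad Q_k:=W_1\cdots W_k,\qquad P_k:=Q_{k-1}-Q_k=Q_{k-1}(1-W_k).
$$
Independently of these, take i.i.d.\ uniform points $U_1,\dots,U_n$ in $(0,1]$. For each $k$, the indices of the points lying in $(Q_k,Q_{k-1}]$, read from left to right, form a cycle. These cycles make up $\Pi_n$.

\paragraph{The occupancy counts}
Let $Z_k$ be the number of sample points in $(Q_k,Q_{k-1}]$; the dependence on $n$ is suppressed. These are the counts of the Bernoulli sieve \cite{Gne}, and the nonzero ones are the cycle lengths of $\Pi_n$. With $\log^+x:=\log(x\vee1)$ we have
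$$
O_n=\lcm\{Z_k\vee1:k\in\mn\},\qquad \log T_n=\sum_{k\ge1}\log^+Z_k .
$$
The counts are binomial in two ways:
\begin{itemize}
\item[(B1)] given $(W_i)_{i\in\mn}$, the law of $Z_k$ is $\Bin(n,P_k)$;
\item[(B2)] given $(W_i)_{i\in\mn}$ and $Z_1,\dots,Z_{k-1}$, the law of $Z_k$ is
$$\Bin(n-Z_1-\dots-Z_{k-1},\,1-W_k).$$
\end{itemize}
Property (B2) holds because the points outside the first $k-1$ intervals are conditionally independent and uniform on $(0,Q_{k-1}]$.

\paragraph{Truncation}
Only logarithmically many intervals matter. Throughout, $n\geq 3$ and
$$
L:=\log n,\qquad M:=\big\lceil L/|\log \me W|\big\rceil .
$$
Then $M=O(L)$ and
\begin{equation}\label{tail}
\me\sum_{k>M}\log^+Z_k\ \le\ \me\sum_{k>M}Z_k\ =\ n(\me W)^M\ \le\ 1 .
\end{equation}

\section{Main results}\label{Main}

Write $\mu:=\me|\log W|$ and $\sigma^2:=\Var(\log W)$. When $\mu<\infty$, set
\begin{equation}\label{bn}
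b_n:=\frac1\mu\bigg(\frac{\log^2n}{2}-\int_0^{\log n}\!\!\int_0^z\mmp\{|\log(1-W)|>x\}\,\dd x\,\dd z\bigg).
\end{equation}
Below, $\ell$ is a function slowly varying at infinity, and a {\it norming sequence} is a positive sequence tending to infinity.

\begin{thm}\label{main}
Let $W$ have any nondegenerate distribution on $(0,1)$.
\begin{enumerate}
\item[{\rm I.}] In each of the following cases $(\log O_n-b_n)/a_n\dod Y$ as $n\to\infty$.
\begin{itemize}
\item[\rm(a)] $\sigma^2<\infty$. Here $Y$ is standard normal and
$$a_n=\big((3\mu^3)^{-1}\sigma^2\log^3n\big)^{1/2}.$$
\item[\rm(b)] $\sigma^2=\infty$ and $\me\big[(\log W)^2 1_{\{|\log W|\le x\}}\big]\sim\ell(x)$ as $x\to\infty$. Here $Y$ is standard normal and
$$a_n=(3\mu^3)^{-1/2}c_{\lfloor\log n\rfloor}\log n,$$
for any norming sequence with $m\ell(c_m)/c_m^2\to1$.
\item[\rm(c)] $\mmp\{|\log W|>x\}\sim x^{-\alpha}\ell(x)$ as $x\to\infty$, where $1<\alpha<2$. Here
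$$a_n=\big((\alpha+1)\mu^{\alpha+1}\big)^{-1/\alpha}c_{\lfloor\log n\rfloor}\log n,$$
for any norming sequence with $m\ell(c_m)/c_m^\alpha\to1$, and $Y$ is $\alpha$-stable with
$$
\me e^{iuY}=\exp\big\{-|u|^\alpha\Gamma(1-\alpha)\big(\cos\tfrac{\pi\alpha}2+i\sin\tfrac{\pi\alpha}2\,{\rm sgn}\,u\big)\big\}.
$$
\end{itemize}
\item[{\rm II.}] If $\sigma^2<\infty$ and $\nu:=\me|\log(1-W)|<\infty$, then
$$
\frac{\log O_n-(2\mu)^{-1}\log^2n}{\sqrt{(3\mu^3)^{-1}\sigma^2\log^3n}}\ \dod\ \mathcal N(0,1),\quad n\to\infty.
$$
Both moments are finite if $W$ has a density $f$ such that $x^\gamma(1-x)^\gamma f(x)$ is bounded for some $\gamma\in[0,1)$.
\end{enumerate}
\end{thm}

This contains Theorem 3.1 of \cite{GIM}, whose part I assumes in addition a density that is bounded apart from possible monotone singularities at $0$ and $1$. On the way we reprove Theorem 3.2 of \cite{GIM}, which concerns the product.

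\begin{thm}\label{main2}
In each of the cases {\rm(a)}, {\rm(b)} and {\rm(c)} of Theorem {\rm\ref{main}}, $(\log T_n-b_n)/a_n\dod Y$ as $n\to\infty$.
\end{thm}

\paragraph{Example: Ewens permutations}
These correspond to $W$ with density $\theta x^{\theta-1}$ (see \cite[Section 2]{GIM}). Then $\mu=\sigma=1/\theta$, and part II is \eqref{et}.

\paragraph{Example: a two-valued factor}
Let $W$ equal $1/2$ or $1/4$ with equal probabilities. Part II gives
$$
\frac{\log O_n-(3\log2)^{-1}\log^2n}{\sqrt{2(81\log2)^{-1}\log^3n}}\ \dod\ \mathcal N(0,1).
$$
The argument of \cite{GIM} does not apply here. It requires the rightmost cycle of $\Pi_{2j}$ to have length $j$ with probability $O(1/j)$, whereas this probability is at least $\frac12\binom{2j}{j}4^{-j}$, which is of order $j^{-1/2}$.

\section{Comparison of $\log O_n$ with $\log T_n$}\label{approx}

Let $\Lambda$ be the von Mangoldt function: $\Lambda(d)=\log p$ if $d=p^s$ with $p$ prime and $s\geq 1$, and $\Lambda(d)=0$ otherwise. By unique factorization, $\sum_{d\mid j}\Lambda(d)=\log j$. Chebyshev's classical argument then gives, for $y\in\mn$,
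\begin{equation}\label{cheb}
\sum_{d\le y}\frac{\Lambda(d)}d\le\frac2y\sum_{d\le y}\Lambda(d)\Big\lfloor\frac yd\Big\rfloor=\frac2y\sum_{j\le y}\log j\le2\log y .
\end{equation}
The next bound is uniform in the number of trials.

\begin{lemma}\label{gcd}
Let $Z$ have the law $\Bin(N,1-w)$, where $N\ge0$ and $0<w<1$. If $A,y\in\mn$ and $\log A\le y$, then
$$
\me\log\gcd(A,Z\vee1)\le2\log y+2+|\log w| .
$$
\end{lemma}

\begin{proof}
Put $v:=\Var Z=w\,\me Z$. If $v\le y^2$, then by Jensen's inequality the left-hand side is at most
$$
\me\log(1+Z)\le\log(1+y^2/w)\le\log(2y^2/w).
$$
If $v>y^2$, then $\mmp\{d\mid Z\}\le1/d+1/y$ for every $d\in\mn$, by Lemma \ref{bin}(i). Hence
\begin{align*}
\me\log\gcd(A,Z\vee1)&\le\sum_{d\mid A}\Lambda(d)\,\mmp\{d\mid Z\}\le\sum_{d\mid A}\Lambda(d)\Big(\frac1d+\frac1y\Big)\\
&\le\sum_{d\le y}\frac{\Lambda(d)}d+\frac{2\log A}{y}\le2\log y+2,
\end{align*}
where we used $1/d<1/y$ for $d>y$, and then \eqref{cheb}.
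\end{proof}

We now obtain the estimate of \cite[Lemma 4.2]{GIM} assuming only that $\mu$ is finite.

\begin{lemma}\label{compare}
If $\mu<\infty$, then $\me|\log T_n-\log O_n|=O(\log n\log\log n)$.
\end{lemma}

\begin{proof}
Put $A_0:=1$ and $A_k:=\lcm(A_{k-1},Z_k\vee1)$, so that $A_k\le n^k$, and $A_k=O_n$ for large $k$. The identity $ab=\lcm(a,b)\gcd(a,b)$ yields
$$
\log T_n-\log O_n=\sum_{k\ge1}\log\gcd(A_{k-1},Z_k\vee1).
$$
The $k$th term lies between $0$ and $\log^+Z_k$, so by \eqref{tail} the terms with $k>M$ have total mean at most $1$. For $k\le M$, condition as in (B2). This fixes $A_{k-1}$, and Lemma \ref{gcd} applies with $w=W_k$ and $y=\lceil ML\rceil$. Taking expectations and summing, we get
$$
\me|\log T_n-\log O_n|\le M\big(2\log\lceil ML\rceil+2+\mu\big)+1,
$$
which is $O(L\log L)$.
\end{proof}

\section{Limit laws for $\log T_n$}\label{weak}

Put $\xi_k:=|\log W_k|$, $\eta_k:=|\log(1-W_k)|$ and $S_k:=\xi_1+\dots+\xi_k$, with $S_0:=0$. Truncating $\log T_n$ and replacing the counts by their conditional means leads to
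$$
V_n:=\sum_{k=1}^M\log^+(nP_k)=\sum_{k=0}^{M-1}(L-S_k-\eta_{k+1})^+,
$$
a functional of the perturbed random walk $(S_k+\eta_{k+1})$. We find its limit law in Subsection \ref{prw} and deduce both theorems in Subsection \ref{pr}. As usual, $X_n=O_P(x_n)$ means that $(X_n/x_n)$ is tight, and $X_n=o_P(x_n)$ that $X_n/x_n\to0$ in probability.

\subsection{Linearization of the perturbed random walk}\label{prw}

Assume (a), (b) or (c). To treat the three cases together, let $\alpha:=2$ in (a) and (b), and $c_m:=\sigma\sqrt m$ in (a). Write $\me e^{iuY}=e^{\psi(u)}$, where $\psi(u)$ is $-u^2/2$ or the exponent displayed in (c). Thus $\psi(su)=s^\alpha\psi(u)$ for $s\geq 0$.

The three conditions are the classical ones for $\xi_1$ to be attracted to a normal or stable law \cite[Section XVII.5]{Feller}. They imply that $\mu<\infty$ and that the centered sums $R_m:=\mu m-S_m$ satisfy
\begin{equation}\label{clt}
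R_m/c_m\ \dod\ Y,\quad m\to\infty .
\end{equation}
Moreover, $(c_m)$ is regularly varying with index $1/\alpha$, and so is asymptotic to a nondecreasing sequence \cite[Theorems 1.5.12 and 1.5.3]{BGT}. We also have
\begin{equation}\label{size}
c_m=o(m)\quad\text{and}\quad\sqrt m=O(c_m).
\end{equation}
The first relation holds because $\alpha>1$. The second is clear in (a) and (c), while in (b) $c_m^2/m\sim\ell(c_m)\to\infty$.

\begin{thm}\label{V}
In each of the cases {\rm(a)}, {\rm(b)} and {\rm(c)}, $(V_n-b_n)/a_n\dod Y$ as $n\to\infty$.
\end{thm}

We first record two standard consequences of \eqref{clt}.

\begin{lemma}\label{sums}
As $m\to\infty$,
$$
{\rm(i)}\ \ \max_{k\le m}|R_k|=O_P(c_m),\qquad
{\rm(ii)}\ \ \frac1{mc_m}\sum_{k=0}^{m-1}R_k\ \dod\ (\alpha+1)^{-1/\alpha}\,Y .
$$
\end{lemma}

\begin{proof}
(i) Choose $C$ such that $c_k\le Cc_m$ whenever $k\le m$. Etemadi's inequality for sums of independent variables \cite[Theorem 22.5]{Bil} is the first step in
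$$
\mmp\Big\{\max_{k\le m}|R_k|\ge3xc_m\Big\}\le3\max_{k\le m}\mmp\{|R_k|\ge xc_m\}\le3\sup_{k\geq 1}\mmp\Big\{\frac{|R_k|}{c_k}\ge\frac xC\Big\}.
$$
By \eqref{clt}, the right-hand side tends to $0$ as $x\to\infty$.

(ii) Let $\varphi$ be the characteristic function of $\mu-\xi_1$. By \eqref{clt}, $\varphi(u/c_m)^m\to e^{\psi(u)}$ locally uniformly. Taking continuous logarithms that vanish at $0$, we see that $m\log\varphi(u/c_m)\to\psi(u)$ locally uniformly. Since $\sum_{k=0}^{m-1}R_k=\sum_{j=1}^{m-1}j(\mu-\xi_{m-j})$, the characteristic function of the variable in (ii) is the exponential of
$$
\sum_{j=1}^{m-1}\log\varphi\Big(\frac{uj}{mc_m}\Big)=\frac1m\sum_{j=1}^{m-1}\psi\Big(\frac{uj}m\Big)+o(1).
$$
This converges to $\int_0^1\psi(us)\,\dd s=\psi(u)/(\alpha+1)=\psi\big((\alpha+1)^{-1/\alpha}u\big)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{V}]
Put $m:=\lceil L/\mu\rceil$ and $t_k:=L-\mu k$, so that $t_k>0$ exactly when $k<m$. By Jensen's inequality $|\log\me W|\le\mu$, whence $m\le M=O(m)$. Since $L-S_k=t_k+R_k$, we can write
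\begin{equation}\label{split}
V_n=\sum_{k=0}^{m-1}(t_k-\eta_{k+1})^++\sum_{k=0}^{m-1}R_k+\sum_{k=0}^{M-1}e_k,
\end{equation}
where
$$
e_k:=(t_k-\eta_{k+1}+R_k)^+-(t_k-\eta_{k+1})^+-R_k1_{\{t_k>0\}} .
$$
We show that the first sum supplies the centering and that the third is negligible.

Call the first sum $G_n$. The function $g(t):=\me(t-\eta_1)^+$ is nondecreasing, vanishes for $t\le0$, and equals $t-\int_0^t\mmp\{\eta_1>x\}\,\dd x$ for $t\ge0$. Hence $b_n=\mu^{-1}\int_0^Lg(t)\,\dd t$ by \eqref{bn}, while $\me G_n=\sum_{k\ge0}g(L-\mu k)$. Comparing the sum with the integral gives
$$
0\le\me G_n-b_n\le g(L)\le L .
$$
The terms of $G_n$ are independent and equal $t_k-(\eta_{k+1}\wedge t_k)$, so
$$
\Var G_n\le m\,\me(\eta_1\wedge L)^2=mL^2\,\me\big((\eta_1/L)\wedge1\big)^2=o(L^3)
$$
by bounded convergence. Chebyshev's inequality and \eqref{size} now give $G_n=b_n+o_P(mc_m)$.

For the third sum, let $\Delta:=\max_{k\le M}|R_k|$. By Lemma \ref{sums}(i) and regular variation, $\Delta=O_P(c_m)$. The difference of the two positive parts in $e_k$ lies between $0$ and $R_k$, so $|e_k|\le\Delta$. Put $h:=\sqrt{mc_m}$. By \eqref{size}, $c_m=o(h)$ and $h=o(m)$, and in particular $\mmp\{\Delta\le h\}\to1$. If $\Delta\le h$, $\eta_{k+1}\le h$ and $|t_k|>2h$, then the numbers
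$$
t_k,\qquad t_k-\eta_{k+1},\qquad t_k-\eta_{k+1}+R_k
$$
have the same sign, and therefore $e_k=0$. At most $4h/\mu+1$ indices satisfy $|t_k|\le2h$. Thus, on the event $\{\Delta\le h\}$,
$$
\sum_{k=0}^{M-1}|e_k|\le\Delta\bigg(\frac{4h}\mu+1+\sum_{k=1}^M1_{\{\eta_k>h\}}\bigg).
$$
The bracket has mean $4h/\mu+1+M\,\mmp\{\eta_1>h\}=o(m)$. Hence the third sum is $o_P(mc_m)$.

We have reduced \eqref{split} to
$$
V_n-b_n=\sum_{k=0}^{m-1}R_k+o_P(mc_m).
$$
By regular variation,
$$
(\alpha+1)^{-1/\alpha}mc_m\sim(\alpha+1)^{-1/\alpha}\mu^{-1-1/\alpha}L\,c_{\lfloor L\rfloor}\sim a_n ,
$$
and the theorem follows from Lemma \ref{sums}(ii).
\end{proof}

\subsection{Proofs of Theorems \ref{main2} and \ref{main}}\label{pr}

\begin{proof}[Proof of Theorem \ref{main2}]
By (B1) and Lemma \ref{bin}(ii), $\me|\log^+Z_k-\log^+(nP_k)|\le1$ for each $k$. Together with \eqref{tail} this gives
$$
\me|\log T_n-V_n|\le M+1=O(L).
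$$
Since $L^{3/2}=O(a_n)$ by \eqref{size}, Markov's inequality shows that $\log T_n-V_n=o_P(a_n)$. Now apply Theorem \ref{V}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In the same way, Lemma \ref{compare} shows that $\log T_n-\log O_n=o_P(a_n)$. So part I follows from Theorem \ref{main2}.

If $\nu<\infty$, the double integral in \eqref{bn} is at most $\nu L=o(a_n)$, and the convergence in part II follows from case (a). Finally, for $\gamma<1$ both $\log^2x$ and $|\log(1-x)|$ are integrable against $x^{-\gamma}(1-x)^{-\gamma}$ on $(0,1)$. The condition on $f$ therefore implies $\sigma^2<\infty$ and $\nu<\infty$.
\end{proof}

\section{Appendix}

The following bounds come from two familiar devices: averaging over roots of unity, and the inequality between the geometric and logarithmic means.

\begin{lemma}\label{bin}
Let $Z$ have the law $\Bin(N,p)$, where $N\geq 1$ and $0<p<1$. Put $\lambda:=Np$ and $v:=Np(1-p)$. Then
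\begin{itemize}
\item[\rm(i)] $\mmp\{d\mid Z\}\le1/d+1/\sqrt v$ for every $d\in\mn$;
\item[\rm(ii)] $\me|\log^+Z-\log^+\lambda|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For $|x|\le1/2$ we have $|\sin\pi x|\ge2|x|$, and so
$$
|\me e^{2\pi ixZ}|=\big(1-4p(1-p)\sin^2\pi x\big)^{N/2}\le e^{-8vx^2}.
$$
Separating the term $j=0$ and comparing the others with an integral, we obtain
$$
\mmp\{d\mid Z\}=\frac1d\sum_{-d/2<j\le d/2}\me e^{2\pi ijZ/d}\le\frac1d+\int_{\mr}e^{-8vx^2}\dd x=\frac1d+\sqrt{\frac{\pi}{8v}} .
$$

(ii) For $a,b>0$ we have $|\log a-\log b|\le|a-b|/\sqrt{ab}$; this is $|t|\le|\sinh t|$ with $e^{2t}=a/b$. Taking $a=Z\vee1$ and $b=\lambda\vee1$ gives
$$
|\log^+Z-\log^+\lambda|\le|Z-\lambda|/\sqrt\lambda ,
$$
and $\me|Z-\lambda|\le\sqrt v\le\sqrt\lambda$.
\end{proof}

\end{document}
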